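\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\low}{low}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Operator norm stability of Fuchsian groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every cocompact Fuchsian group is flexibly stable in the operator
norm: an approximate unitary representation is close to a corner of a
representation of almost the same dimension. For triangle groups with large
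orders the increase of dimension cannot be avoided, even when the winding number
vanishes. The corresponding reflection groups are not stable, although they are
rationally acyclic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finitely presented group is stable in the operator norm if unitary matrices
that nearly satisfy its relations are close to unitary matrices of the same size
that satisfy them exactly, with estimates independent of the size. For surface
groups a winding number obstructs this \cite{V}, \cite{Kaz}, \cite{EL}. For
$\Z^2$ there is no other obstruction \cite{GL}, \cite{ELP}. Among the wallpaper
groups, the twelve that contain an orientation reversing element are stable and
the other five are not \cite{ESS}.

For groups acting on the hyperbolic plane the known positive results enlarge the
dimension. Willett \cite{W} proved that an approximate representation of a
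surface group with winding number zero can be corrected after a representation
of uncontrolled dimension has been added. He names groups with torsion as a
direction for further work, and reports results of Weinberger, Wu and Yu on them.
Stability after an arbitrary enlargement is established for many groups in
\cite{FW}, and linear bounds for the enlargement are studied in \cite{Q}.
\emph{Flexible} stability asks for an enlargement by $o(n)$ in dimension $n$.
Lubotzky and Salomon \cite{LS} recently proved it for $\Z^2$.

This paper answers two questions about cocompact Fuchsian groups: whether they
are flexibly stable, and whether the winding number is their only obstruction to
stability. The first answer is the following (see section \ref{main}).

\begin{thm}\label{A}
Every cocompact Fuchsian group $\Gamma$ is flexibly stable in the operator norm.
More precisely, for every $\epsilon>0$ there is a $\delta>0$ with the following
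property. If $x$ is an approximate representation of dimension $n$ with
$\df(x)<\delta$, then there are an approximate representation $y$ of dimension
at most $\epsilon n$ and a representation $\pi$ of $\Gamma$ such that
$\dist(x\oplus y,\pi)<\epsilon$. If $w(x)=0$, then $y$ can be taken to be a
representation of a finite quotient of $\Gamma$.
\end{thm}

Here is the notation. Write
$$
\Gamma=\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_m\mid
c_1^{p_1},\dots,c_m^{p_m},R\rangle,\qquad
R=[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_m,
$$
where $[a,b]=aba^{-1}b^{-1}$ for group elements and
$\chi=2-2g-\sum_j(1-1/p_j)<0$. Let $\Lambda$ be the group obtained by omitting
the relator $R$. A unitary $u$ with $u^p$ close to $1$ is close to a unitary of
order dividing $p$. So nothing is lost by defining an \emph{approximate
representation} to be a homomorphism $x:\Lambda\to U(n)$. Its defect and, if the
defect is less than $2$, its winding number are
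$$
\df(x)=\|x(R)-1\|,\qquad w(x)=\frac1{2\pi i}\Tr\log x(R).
$$
The winding number lies in $(p_1\cdots p_m)^{-1}\Z$. It is locally constant,
additive, zero for representations of $\Gamma$, and it changes sign under complex
conjugation. We let $\dist(x,y)$ be the sum of $\|x(\gamma)-y(\gamma)\|$ over the
$d=2g+m$ generators.

A \emph{trace} on $\Gamma$ is a positive definite class function, not necessarily
normalized. Let $\tau_\Gamma$ be the trace of the regular representation. We say
that a trace $\sigma$ \emph{has a regular part} if $\sigma-t\tau_\Gamma$ is a
trace for some $t>0$. Theorem \ref{A} is deduced from a result in which the
dimension does not change.

\begin{thm}\label{B}
Let $x_k$ be approximate representations with $\df(x_k)\to0$ and $w(x_k)=0$.
Assume that their normalized characters converge pointwise to a trace with a
regular part. Then there are representations $\pi_k$ of $\Gamma$, of the same
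dimensions, such that $\dist(x_k,\pi_k)=O(\df(x_k)^{1/2})$.
\end{thm}

The assumption on the characters cannot be removed, and so the second question
has a negative answer. If $g=0$, then $\Gamma$ has index two in the reflection
group
$$
\widehat\Gamma=\langle s_1,\dots,s_m\mid s_j^2,\ (s_js_{j+1})^{p_j}\rangle,
\qquad c_j=s_js_{j+1},
$$
where indices are read modulo $m$. In section \ref{obstr} we prove:

\begin{thm}\label{C}
There is an integer $p_0$ such that the following holds when $g=0$ and at least
three of the $p_j$ are greater than or equal to $p_0$.
\begin{itemize}
\item[(i)] There are approximate representations $x_k$ of $\Gamma$ with
$\df(x_k)\to0$ and $w(x_k)=0$ whose distance to the representations of $\Gamma$
of the same dimension is bounded away from zero.
\item[(ii)] The reflection group $\widehat\Gamma$ is not stable in the operator
norm.
\end{itemize}
\end{thm}

The group $\widehat\Gamma$ acts properly on the hyperbolic plane with a polygon as
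quotient. Hence it is rationally acyclic, and the cohomological obstructions of
\cite{D} do not apply to it.

In the proofs we normalize logarithms as in Mygind's classification of
inductive limits of dimension drop circle algebras \cite[sections 6 and 7]{My}.
He lifts the eigenvalues of a unitary to an ordered list of real numbers, and
uses the determinant to remove the one remaining ambiguity, a cyclic shift. These
ordered logarithms satisfy a majorization inequality (section \ref{ord}), which
we use twice. Applied to the relator, it turns the correction of an approximate
representation into a minimization problem with a tractable second variation.
Applied to the elements of finite order, it gives the obstruction in Theorem
\ref{C}.

Other ingredients also have predecessors. The count of directions in which the
defect decreases (section \ref{rel}) is a discrete analogue of the Morse index
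computation of Atiyah and Bott \cite{AB} and of the signature formula for local
systems on surfaces \cite{Me}. The passage from almost central matrices to traces
(section \ref{traces}) goes back to Connes \cite{Co}. Proposition \ref{lower}
imitates the fact that a stable bundle has no non-zero maps to one of smaller
slope. Torsion causes the main difficulty. It makes the signature non-zero, so
that it may be possible to move the defect between two summands in one direction
but not in the other.

We have not computed $p_0$, and we do not know whether Theorem \ref{C} holds for
small triangle groups such as the $(2,3,7)$ group. We make no claim about whether
the summand $y$ in Theorem \ref{A} can be omitted when $g>0$ and $w(x)=0$.

Throughout, $\Tr$ and $\tr$ are the ordinary and the normalized trace on $M_n$.
For a tracial state $\tau$ we put $\|a\|_1=\tau(|a|)$, and we extend $\tau$ to
matrices by summing the diagonal entries. On $M_n$ the norm $\|\cdot\|_1$ and the
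inner product $\langle a,b\rangle=\tr(a^*b)$ are normalized. For operators,
$[a,b]=ab-ba$ and $\im a=(a-a^*)/2i$.

The group $\Gamma$ is residually finite, and its non-trivial conjugacy classes
are infinite. Thus $\tau_\Gamma$ is extremal. Traces have the Riesz decomposition
property \cite[Theorem 3.1.18]{S}. Therefore, if a sum of two traces has a regular
part, so does one of the summands.

\section{Ordered logarithms}\label{ord}

This section recalls Mygind's lists and compares them with sums of logarithms.
The first lemma is \cite[Lemmas 6.1 and 6.2]{My}.

\begin{lemma}\label{list}
Let $u\in U(n)$ and let $t\in\R$ satisfy $e^{it}=\det u$. There is exactly one
list of real numbers
$$
\theta_1\le\theta_2\le\dots\le\theta_n\le\theta_1+2\pi,\qquad
\theta_1+\dots+\theta_n=t,
$$
such that $e^{i\theta_1},\dots,e^{i\theta_n}$ are the eigenvalues of $u$, counted
with multiplicity.
\end{lemma}

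A Hermitian matrix $z$ with these eigenvalues and with $e^{iz}=u$ will be called
an \emph{ordered logarithm} of $u$ with trace $t$. For Hermitian matrices we write
$A\prec B$ if $A$ is a convex combination of unitary conjugates of $B$. This is
equivalent to majorization of the lists of eigenvalues. The next inequality is a
form of a theorem of Nudel'man and Shvartsman \cite{NS}.

\begin{prop}\label{maj}
Let $A$ and $B$ be Hermitian matrices, and let $z$ be an ordered logarithm of
$e^{iA}e^{iB}$ with trace $\Tr(A+B)$. Then $z\prec A+B$.

\begin{proof}
Put $X(t)=t(A+B)-B$ and $u(t)=e^{iX(t)}e^{iB}$. This is an analytic path of
unitaries from $1$ to $e^{iA}e^{iB}$, and
$$
-iu'(t)u(t)^*=\int_0^1e^{isX(t)}(A+B)e^{-isX(t)}\,ds\prec A+B.
$$
By analytic perturbation theory for normal matrices
\cite[Theorem II.1.10 and \S II.6.2]{Kato} there is an analytic orthonormal basis
of eigenvectors, with eigenvalues $e^{i\theta_a(t)}$ and $\theta_a(0)=0$. The
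derivatives $\theta_a'(t)$ are the diagonal entries of $-iu'(t)u(t)^*$ in this
basis. So the vector $\theta'(t)$ is majorized by the eigenvalues of $A+B$, and
by convexity so is $\theta(1)$.

If $\theta_a>\theta_b+2\pi$, replace these two entries by $\theta_a-2\pi$ and
$\theta_b+2\pi$. The new list is majorized by the old one, has the same sum and
the same exponentials, and has a smaller sum of squares. After finitely many
steps we arrive, up to order, at the list of Lemma \ref{list}.
\end{proof}
\end{prop}

\section{The relator}\label{rel}

We now describe the first two derivatives of the relator and estimate the
signature of the second.

Write $R=R_1R_2\cdots R_l$, where each $R_j$ is one of the commutators or one of
the generators of finite order, and put $R_{<j}=R_1\cdots R_{j-1}$. Let $M$ be a
unital $C^*$-algebra, let $u:\Lambda\to U(M)$ be a homomorphism, and put
$u_j(\gamma)=u(R_{<j}\gamma R_{<j}^{-1})$. If $R_j=c$ has order $p$, set
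$$
v=u_j(c),\qquad E_j=\begin{pmatrix}1\\-v\end{pmatrix},\qquad
f_j=1-\frac1p\sum_{a=0}^{p-1}v^a.
$$
If $R_j=[a,b]$, set
$$
v=u_j(aba^{-1}),\qquad v'=u_j([a,b]a^{-1}),\qquad
E_j=\begin{pmatrix}1&0\\0&1\\-v&0\\0&-v'\end{pmatrix},\qquad
f_j=\begin{pmatrix}1&0\\0&1\end{pmatrix}.
$$
The $d$ group elements that define the unitaries $v$ and $v'$ generate $\Lambda$.
This follows by induction on $j$, since $v'=v\,u_j(a)^{-1}v^{-1}$ in the second
case.

Let $E=\bigoplus_jE_j$, a $2d\times d$ matrix over $M$, and let
$f=\bigoplus_jf_j$. Let $J$ be the scalar $2d\times2d$ matrix with $1$ above the
diagonal, $\frac12$ on it and $0$ below it. Define
$$
L=(1,1,\dots,1)E,\qquad V=E^*JE,\qquad H=\im V.
$$
For a unitary $c$ of finite order let $\theta(c)$ be the polynomial in $c$ with
spectrum in $[0,1)$ and $e^{2\pi i\theta(c)}=c$. Put
$$
\Theta^{\pm}=g+\sum_{j=1}^m\theta(c_j^{\pm1})\in\C\Lambda.
$$

\begin{lemma}\label{ident}
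We have $V+V^*=L^*L$, $V=fVf$ and $L=Lf$. The matrix $V$ is invertible in
$fM_d(M)f$, the entries of its inverse are the images of fixed elements of
$\C\Lambda$, and
\begin{equation}\label{LVL}
LV^{-1}L^*=1-u(R)^*.
\end{equation}

\begin{proof}
The first identity holds because all entries of $J+J^*$ equal $1$. Write
$L=(L_1,\dots,L_l)$. The matrix $V$ is block upper triangular, with $L_j^*L_k$ in
position $(j,k)$ for $j<k$. Let $V_j$ be its diagonal blocks.

If $R_j=c$, then $L_j=V_j=1-v$. This has support $f_j$, its inverse on $f_j$ is a
polynomial in $v$, and $L_jV_j^{-1}L_j^*=1-v^*$. If $R_j=[a,b]$, then
$L_j=(1-v,1-v')$ and
\begin{equation}\label{fact}
V_j=\begin{pmatrix}1-v&1-v'+v^*v'\\-v&1-v'\end{pmatrix}
=\begin{pmatrix}1&1-v^*\\0&1\end{pmatrix}
\begin{pmatrix}0&v^*\\-v&0\end{pmatrix}
\begin{pmatrix}1&v^*(v'-1)\\0&1\end{pmatrix}.
\end{equation}
Inverting the three factors gives
$$
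L_jV_j^{-1}L_j^*=\bigl(1-v,\ v^*(1-v')\bigr)
\begin{pmatrix}-v^*(1-v'^*)\\(v-1)v'^*\end{pmatrix}=1-v^*v'vv'^*,
$$
and $v'v^*v'^*v=u_j([a,b])$. So in both cases
$L_jV_j^{-1}L_j^*=1-u_j(R_j)^*$.

Let $Y=V^{-1}L^*$ and $s_j=1-\sum_{k\ge j}L_kY_k$. The $j$th block row of
$VY=L^*$ says that $V_jY_j=L_j^*s_{j+1}$. Hence $s_j=u_j(R_j)^*s_{j+1}$. Since
$u_l(R_l)\cdots u_1(R_1)=u(R)$, we get $1-LY=s_1=u(R)^*$.
\end{proof}
\end{lemma}

\begin{lemma}\label{count}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
Then $\tau(f)=\tau(u(\Theta^++\Theta^-))$. If $e\le f$ is a projection in
$M_d(M)$ with $Le=0$ and $\pm eHe\ge0$, then
$$
\tau(e)\le\tau(u(\Theta^\pm)),
$$
with the same choice of sign.

\begin{proof}
The formula for $\tau(f)$ is immediate. We work in $fM_d(M)f$. The spectrum of
$V$ lies in the closed right half-plane and omits $0$, so the principal logarithm
of $V$ is defined. We will use the formula
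$\frac d{dt}\tau(\log A_t)=\tau(A_t^{-1}A_t')$, valid for smooth paths whose
spectra avoid $(-\infty,0]$. We first show that
\begin{equation}\label{argdet}
\im\tau(\log V)=\frac\pi2\,\tau(u(\Theta^+-\Theta^-)).
\end{equation}
As $V$ is triangular, the left side is $\sum_j\im\tau(\log V_j)$. For $R_j=c$ we
use that $1-e^{2\pi i\theta}$ has argument $\frac\pi2(\theta-(1-\theta))$ when
$0<\theta<1$. For $R_j=[a,b]$, join $v$ and $v'$ to $1$ by smooth paths of
unitaries in $M$. The two unipotent factors in (\ref{fact}) contribute nothing to
the derivative of $\tau(\log V_j)$. Neither does the middle factor, because its
square is $-1$. At $v=v'=1$ the matrix $V_j$ is scalar with eigenvalues $\pm i$.
Thus $\tau(\log V_j)=0$, and (\ref{argdet}) follows.

If $P$ is positive and invertible and $K$ is self-adjoint, differentiation along
$P+itK$ gives $\im\tau(\log(P+iK))=\tau(\arctan X)$, where
$X=P^{-1/2}KP^{-1/2}$. Assume that $eHe\ge0$, and take
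$P=\frac12L^*L+\epsilon^2f$ and $K=H+\epsilon f$. Since $Pe=\epsilon^2e$, we have
$eXe\ge\epsilon^{-1}e$. The spectral projection of $X$ for
$[\epsilon^{-1},\infty)$ therefore has trace at least $\tau(e)$, and
$$
\im\tau\bigl(\log(V+(\epsilon^2+i\epsilon)f)\bigr)\ge
\tau(e)\arctan(\epsilon^{-1})-\frac\pi2\tau(f-e).
$$
Let $\epsilon\to0$ and use (\ref{argdet}). This gives
$\tau(e)\le\tau(u(\Theta^+))$. For the other sign apply the same argument to
$V^*$.
\end{proof}
\end{lemma}

Now let $x$ be an approximate representation of dimension $n$. Let $W$ be the
Hilbert space $M_n$, and form the matrices above with $u=\Ad\circ x$ and
$M=B(W)$. Let $Y\in W^d$ have Hermitian components, indexed by the generators. If
$a$, $b$ or $c$ occurs in $R_j$, put
\begin{gather*}
X_a=u(R_{<j})^*Y_a,\qquad X_b=u(R_{<j}a)^*Y_b,\qquad X_c=u(R_{<j})^*Y_c,\\
x_Y(a)=e^{iX_a}x(a),\qquad x_Y(b)=e^{iX_b}x(b),\qquad
x_Y(c)=e^{iX_c}x(c)e^{-iX_c}.
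\end{gather*}
Then $x_Y$ is again an approximate representation.

\begin{lemma}\label{expand}
For small $Y$ we have $x_Y(R)=e^{iZ(Y)}x(R)$, where $Z(Y)$ is Hermitian,
traceless and smooth in $Y$, and $Z(Y)=LY+Q(Y)+O(\|Y\|^3)$ with $Q$ quadratic. If
$\rho\in M_n$ is Hermitian and $T=[\rho,\,\cdot\,]\in B(W)$, then
$$
2\tr(\rho\,Q(Y))=\langle Y,E^*(\im J\otimes T)EY\rangle.
$$

\begin{proof}
Let $(Z_1,\dots,Z_{2d})=EY$. Moving the letters of $x(R)$ to the right gives
$x_Y(R)=e^{iZ_1}\cdots e^{iZ_{2d}}x(R)$. The sum of the $Z_a$ is $LY$, which is
traceless. The Baker--Campbell--Hausdorff formula gives the expansion, with
$Q(Y)=\frac i2\sum_{a<b}[Z_a,Z_b]$. Finally,
$\langle Z_a,TZ_b\rangle=-\tr(\rho[Z_a,Z_b])$ is purely imaginary. Hence
$2\tr(\rho Q(Y))=\im\sum_{a<b}\langle Z_a,TZ_b\rangle$.
\end{proof}
\end{lemma}

\section{Traces}\label{traces}

In this section Lemma \ref{count} is applied in limits of matrix algebras. It
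yields two opposite inequalities for a pairing between traces. Fix a free
ultrafilter $\omega$ on the positive integers.

Let $(M_k,\tau_k)$ be von Neumann algebras with faithful normal tracial states,
and let $\mathcal B$ be their bounded product. Let $T_k\in M_k$ be self-adjoint
with $\sup_k\|T_k\|_1<\infty$. Define
$$
\mathcal A_T=\{a\in\mathcal B:\|[T_k,a_k]\|_1\to0\},\qquad
\phi_T(a)=\lim_\omega\tau_k((T_k)_+a_k),\quad a\in\mathcal B.
$$
Then $\mathcal A_T$ is a unital $C^*$-algebra and $\phi_T$ is a positive
functional.

\begin{lemma}\label{hyper}
The restriction of $\phi_T$ to $\mathcal A_T$ is tracial. Let
$u_k:\Lambda\to U(M_k)$ be homomorphisms, let $0<\eta_k\le1$, and assume that
$\|[T_k,u_k(\gamma)]\|_1=o(\eta_k)$ for every $\gamma\in\Lambda$. Then
$\mathcal A_T$ contains $u(\Lambda)$ and the entries of the contraction
$$
C=L^*(LL^*+\eta^2)^{-1/2}.
$$

\begin{proof}
Let $\psi(a)=\lim_\omega\tau_k(T_ka_k)$. Evaluating at $(\sgn T_k)$ shows that
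$\psi=\phi_T-\phi_{-T}$ is the Jordan decomposition of $\psi$. Conjugation by a
unitary of $\mathcal A_T$ preserves $\psi$. By uniqueness of the decomposition it
preserves $\phi_T$. This proves the first statement.

Put $D=\eta^{-1}\left(\begin{smallmatrix}0&L\\L^*&0\end{smallmatrix}\right)$.
Then $C$ is a corner of $D(1+D^2)^{-1/2}$. As in \cite{BJ}, write
$$
D(1+D^2)^{-1/2}=\frac2\pi\int_0^\infty
\operatorname{Re}\,\bigl(D+i\sqrt{1+s^2}\,\bigr)^{-1}ds.
$$
The resolvent identity gives $\|[T,D(1+D^2)^{-1/2}]\|_1\le\|[T,D]\|_1$, and this
tends to $0$.
\end{proof}
\end{lemma}

If $\phi_T\ne0$, let $\mathcal M_T$ be the von Neumann algebra generated by
$\mathcal A_T$ in the GNS representation of $\phi_T|_{\mathcal A_T}$. It has a
faithful normal tracial state $\tau$ that is proportional to $\phi_T$. We use the
same letters for elements of $\mathcal A_T$ and their images in $\mathcal M_T$.

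For traces $\alpha$ and $\sigma$ on $\Lambda$, extend the pointwise product
$\alpha\bar\sigma$ linearly to $\C\Lambda$ and put
$$
h(\alpha,\sigma)=(\alpha\bar\sigma)(\Theta^--1).
$$
This is additive and positively homogeneous in each variable. Since $c_j$ has
order exactly $p_j$ in $\Gamma$,
\begin{equation}\label{reg}
h(\alpha,\tau_\Gamma)=\alpha(1)\Bigl(g-1+\sum_j\frac{p_j-1}{2p_j}\Bigr)
=\frac{|\chi|}2\,\alpha(1).
\end{equation}

For the rest of the section let $y_k$ be approximate representations, let
$\rho_k$ be Hermitian matrices of the same sizes, and let $0<\eta_k\le1$. Assume
that
\begin{equation}\label{central}
\sup_k\|\rho_k\|_1<\infty,\qquad
\|[\rho_k,y_k(\gamma)]\|_1=o(\eta_k),\quad\gamma\in\Lambda.
\end{equation}
For each $t>0$ choose a smooth function $\varphi_t:\R\to[0,1]$ that equals $1$ on
$(-\infty,0]$ and $0$ on $[t,\infty)$. The Fourier transform of $\varphi_t'$ is
integrable, so $A\mapsto\varphi_t(A)$ is Lipschitz for $\|\cdot\|_1$ on Hermitian
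matrices, with a constant independent of the size. Together with Lemma
\ref{hyper} this shows that
$$
\alpha_t(\gamma)=\lim_\omega\tr\bigl((\rho_k-t)_+\,y_k(\gamma)\bigr),\qquad
\sigma_t(\gamma)=\lim_\omega\tr\bigl(\varphi_t(\rho_k)\,y_k(\gamma)\bigr)
$$
are traces on $\Lambda$. The index $k$ will often be suppressed.

\begin{prop}\label{upper}
Let $u=\Ad\circ y$ and $T=[\rho,\,\cdot\,]$ act on $W$. Assume that there are
self-adjoint operators $\beta$ on $W$ and $\beta'$ on $W^d$ such that
$\eta^2\|\beta\|_1\to0$, $\|\beta'\|_1\to0$ and
\begin{equation}\label{hess}
E^*(\im J\otimes T)E+L^*\beta L+\beta'\ge0.
\end{equation}
Then $h(\alpha_t,\sigma_t)\le0$ for every $t>0$.

\begin{proof}
Identify $B(W)$ with $M_n\otimes M_n$, so that $u=y\otimes\bar y$ and
$T=\rho\otimes1-1\otimes\bar\rho$. Put $T'=(\rho-t)\otimes\varphi_t(\bar\rho)$.
By (\ref{central}), Lemma \ref{hyper} applies to both $T$ and $T'$. Comparing
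eigenvalues gives $T'_+\le T_+$, so $\phi_{T'}\le\phi_T$. Moreover
$\phi_{T'}(u(\gamma))=\alpha_t(\gamma)\overline{\sigma_t(\gamma)}$. We may assume
that $\phi_{T'}\ne0$.

Put $b=f-CC^*$. Then $Lb=\eta^2(LL^*+\eta^2)^{-1}L$, so $\|Lb\|\le\eta$. Let $B$
be the negative part of $bHb$, and let $\Pi$ be the support projection of $T_+$.
Multiply (\ref{hess}) by $\Pi Bb$ on the left and by $bB\Pi$ on the right, and
take the trace. The terms that contain $\beta$ and $\beta'$ tend to $0$. In the
first term $T$ can be moved to the left with an error that tends to $0$, because
the entries of $EbB$ lie in $\mathcal A_T$. Since $\Pi T=T_+$, we obtain
$$
0\le\phi_T(BbHbB)=-\phi_T(B^3).
$$
Hence $\phi_{T'}(B^3)=0$, which means that $bHb\ge0$ over $\mathcal M_{T'}$.

In $M_d(\mathcal M_{T'})$ let $e$ be $f$ minus the range projection of the column
$C$. Then $\tau(e)\ge\tau(f)-1$ and $be=e$, so $eHe\ge0$. Also $Le=0$, because
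$L^*L\le(\|L\|^2+1)CC^*$. Lemma \ref{count} gives
$\tau(u(\Theta^++\Theta^-))-1\le\tau(u(\Theta^+))$. Thus
$\tau(u(\Theta^-))\le1$, as required.
\end{proof}
\end{prop}

\begin{prop}\label{lower}
Let $t>0$. Assume that $y(R)=e^{iz}$, where $z$ is Hermitian and commutes with
$\rho$. Assume also that there are numbers $\delta\to0$ with
$\eta^2\le\delta\le1$ and $\|z\|\le3\delta$ such that
\begin{equation}\label{supp}
\tr\bigl((\rho-t)_+\,(t-z/\delta)_+\bigr)\to0.
\end{equation}
Then $h(\alpha_t,\sigma)\ge0$ for every trace $\sigma$ on $\Gamma$.

\begin{proof}
We may assume that $\sigma(1)=1$ and $\alpha_t\ne0$. Let $\pi:\Gamma\to U(N)$ be a
representation in a tracial von Neumann algebra with character $\bar\sigma$. Apply
Lemma \ref{hyper} in $M_n\otimes N$, with $u=y\otimes\pi$, with
$T=(\rho-t)\otimes1$, and with $\sqrt\delta$ in place of $\eta$. Then
$\phi_T(u(\gamma))=\alpha_t(\gamma)\overline{\sigma(\gamma)}$. As $\pi(R)=1$, we
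have $u(R)=e^{iz}\otimes1$. The sequence $\hat z=z/\delta\otimes1$ belongs to
$\mathcal A_T$, and $\hat z\ge t$ in $\mathcal M_T$ by (\ref{supp}).

Put $Y=V^{-1}C$ and $q=(1-C^*C)^{1/2}=\sqrt\delta\,(LL^*+\delta)^{-1/2}$. By
(\ref{LVL}),
$$
LY=\delta^{-1/2}(1-u(R)^*)\,q,\qquad Y^*VY=q\,\delta^{-1}(1-u(R))\,q.
$$
Over $\mathcal M_T$ this gives $LY=0$ and $Y^*HY=-q\hat zq\le0$.

The column $Y$ is injective over $\mathcal M_T$. Indeed, if $Y\xi=0$, then
$C\xi=VY\xi=0$, so $q\xi=\xi$. Hence $\langle\xi,\hat z\xi\rangle=0$ and $\xi=0$.
The range projection $e\le f$ of $Y$ therefore has trace $1$. Since $Le=0$ and
$eHe\le0$, Lemma \ref{count} gives $\tau(u(\Theta^-))\ge1$.
\end{proof}
\end{prop}

\section{Reduction of the defect}

We are going to minimize a smoothed norm of the logarithm of the relator, plus a
penalty for the distance moved. The smoothing is the usual Gaussian one.

\begin{lemma}\label{smooth}
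For $s>0$ there is a smooth convex function $\Phi_s:M_n\to\R$, invariant under
unitary conjugation and complex conjugation, such that
\begin{itemize}
\item[(i)] $\Phi_s$ is $1$-Lipschitz for the operator norm, and
$\|z\|\le\Phi_s(z)\le\|z\|+4s$;
\item[(ii)] the Hessian of $\Phi_s$, as a positive operator on the real Hilbert
space $M_n$, has ordinary trace at most $4n^2/s$ at every point.
\end{itemize}

\begin{proof}
Let $G$ be a random matrix whose entries have independent real and imaginary
parts, all centred Gaussian with variance $1/n$. Then $\mathbb E\|G\|\le4$ by
\cite[Theorem II.13]{DS}. Put $\Phi_s(z)=\mathbb E\|z+sG\|$. Only (ii) needs
comment. The coordinates of $G$ in an orthonormal basis have variance $n^{-2}$, so
the heat equation reads $\partial_s\Phi_s=sn^{-2}\Delta\Phi_s$. On the other hand
$|\partial_s\Phi_s|\le\mathbb E\|G\|\le4$.
\end{proof}
\end{lemma}

\begin{prop}\label{half}
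Let $(x_k)$ be as in Theorem \ref{B}. There are $K>0$, $\delta_0>0$ and $k_0$ with
the following property. Let $k\ge k_0$, and let $x$ be an approximate
representation with $\dist(x,x_k)\le\delta_0$ and $x(R)=e^{iz_0}$, where $z_0$ is
Hermitian and traceless and $\delta=\|z_0\|\le\delta_0$. Then there are an
approximate representation $y$ and a traceless Hermitian matrix $z$ such that
$$
y(R)=e^{iz},\qquad\|z\|\le\frac\delta2,\qquad\dist(x,y)\le K\sqrt\delta.
$$

\begin{proof}
Let $\sigma$ be the limit of the normalized characters of the $x_k$. Suppose that
the statement is false. For every positive integer $k$, choose a counterexample
$x$, $z_0$ for the values $K=3k^2$, $\delta_0=k^{-6}$ and $k_0=k$. Then
$\delta>0$, and the normalized characters of these $x$ converge to $\sigma$. We
again suppress the index, and we discard finitely many $k$ when necessary. Put
$$
\kappa=\frac1k,\qquad s=\kappa\delta,\qquad r=\sqrt\delta,\qquad
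\eta=\kappa\sqrt\delta,\qquad\lambda=\kappa^2\sqrt\delta.
$$

For Hermitian $z$ let $\Psi(z)=\Phi_s(z)+\tr(z^2)/2\delta$. Consider all pairs
$(y,z)$ such that $y$ is an approximate representation of the same dimension as
$x$, $z$ is Hermitian and traceless, and $y(R)=e^{iz}$. By compactness some pair
minimizes
$$
\Psi(z)+\lambda\sum_\gamma\Phi_r(y(\gamma)-x(\gamma)),
$$
where $\gamma$ runs over the generators. Comparison with $(x,z_0)$ gives
$$
\|z\|+\lambda\dist(x,y)\le\tfrac32\delta+4s+4d\lambda r\le3\delta.
$$
In particular $\dist(x,y)\le3k^2\sqrt\delta\le3/k$. So the normalized characters
of the $y$ converge to $\sigma$. As $x$ is a counterexample,
\begin{equation}\label{size}
\delta/2<\|z\|\le3\delta.
\end{equation}

Let $\rho^0$ be the Hermitian matrix with $D\Phi_s(z)[A]=\tr(\rho^0A)$ for
Hermitian $A$. The gradient of $\Psi$ at $z$ is $\rho=\rho^0+z/\delta$. By Lemma
\ref{smooth}, $\rho^0$ commutes with $z$ and $\|\rho^0\|_1\le1$. By convexity,
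$$
\tr(\rho^0z)\ge\Phi_s(z)-\Phi_s(0)\ge\|z\|-4s.
$$
Diagonalize $\rho^0$ and $z$ together. Let $\rho^1$ be obtained from $\rho^0$ by
keeping the diagonal entries $\rho^0_a$ with $\sgn(\rho^0_a)z_a>\delta/4$ and
replacing the others by $0$. Then
$(\|z\|-\delta/4)\|\rho^0-\rho^1\|_1\le4s$. Using (\ref{size}) we get
\begin{equation}\label{shape}
\|\rho-(\rho^1+z/\delta)\|_1\le16\kappa,\qquad\|\rho^1\|_1\ge1-24\kappa.
\end{equation}
Note that $\rho^1$ has the same sign as $z$ and vanishes where $|z|\le\delta/4$.
It follows that (\ref{supp}) holds for $0<t\le\frac14$.

Next we use minimality. Vary $y$ as in Lemma \ref{expand}. By Proposition
\ref{maj}, a traceless ordered logarithm $z_Y$ of $y_Y(R)=e^{iZ(Y)}e^{iz}$
satisfies $z_Y\prec z+Z(Y)$. Hence $\Psi(z_Y)\le\Psi(z+Z(Y))$. The smooth function
$$
F(Y)=\Psi(z+Z(Y))+\lambda\sum_\gamma\Phi_r(y_Y(\gamma)-x(\gamma))
$$
therefore has a local minimum at $Y=0$.

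The first derivative of $F$ vanishes. Taking $Y$ with a single non-zero component
$A$, we find that $|\tr(\rho\,(1-v)A)|\le2\lambda\|A\|$ for each of the unitaries
$v$ and $v'$ of section \ref{rel}. Thus $\|[\rho,y(\gamma)]\|_1\le2\lambda$ for
$\gamma$ in a generating set of $\Lambda$. As $\lambda=\kappa\eta$, this gives
(\ref{central}).

The second derivative of $F$ is non-negative. By Lemma \ref{expand} it is the
quadratic form of the operator in (\ref{hess}), where $\beta$ is the Hessian of
$\Psi$ and $\beta'$ is the Hessian in $Y$ of the penalty, both extended complex
linearly. All three terms preserve the tuples of Hermitian matrices, so
(\ref{hess}) holds on the whole of $W^d$. By Lemma \ref{smooth},
$$
\eta^2\|\beta\|_1\le\eta^2\Bigl(\frac4s+\frac1\delta\Bigr)\le5\kappa.
$$
The operator $\beta'$ is block diagonal, with one block for each generator
$\gamma$. The derivative of $Y\mapsto y_Y(\gamma)$ has norm at most $2$ as a map
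of Hilbert spaces. So the Hessian of $\Phi_r$ contributes at most $16\lambda/r$ to
the trace norm of the block. The second derivative of $y_Y(\gamma)$ is
$-X_\gamma^2y(\gamma)$ or $-[X_\gamma,[X_\gamma,y(\gamma)]]$. Pairing it with the
gradient of $\Phi_r$ gives at most four forms
$\operatorname{Re}\langle X_\gamma,A_1X_\gamma A_2\rangle$ with
$\|A_1\|_1\|A_2\|_1\le1$. They contribute at most $4\lambda$. Hence
$\|\beta'\|_1\le d\lambda(16/r+4)\to0$.

Propositions \ref{upper} and \ref{lower} now apply for $0<t\le\frac14$. Since
$\df(y)\to0$, $\sigma_t$ is a trace on $\Gamma$. If
$\sigma_t-\epsilon\tau_\Gamma$ is a trace for some $\epsilon>0$, then by
(\ref{reg})
$$
0\ge h(\alpha_t,\sigma_t)=h(\alpha_t,\sigma_t-\epsilon\tau_\Gamma)
+\epsilon h(\alpha_t,\tau_\Gamma)\ge\frac{\epsilon|\chi|}2\,\alpha_t(1).
$$
We have proved that
\begin{equation}\label{alt}
\sigma_t\text{ has a regular part}\quad\Longrightarrow\quad
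\lim_\omega\|(\rho-t)_+\|_1=0.
\end{equation}
Complex conjugation takes $x,y,z,\rho$ to $\bar x,\bar y,-\bar z,-\bar\rho$ and
preserves the minimization problem. So the same argument shows that
$\lim_\omega\|(-\rho-t)_+\|_1=0$ if the trace
$\sigma_t'=\lim_\omega\tr(\varphi_t(-\rho)\,y(\cdot))$ has a regular part.

Since $\varphi_t(\rho)+\varphi_t(-\rho)\ge1$, the function
$\sigma_t+\sigma_t'-\sigma$ is a trace. Thus $\sigma_t$ or $\sigma_t'$ has a
regular part. One of these alternatives occurs for arbitrarily small $t$. After a
complex conjugation we may therefore assume that the negative part of $\rho$
satisfies $\lim_\omega\|\rho_-\|_1=0$.

By (\ref{shape}) it follows that $\lim_\omega\|z_-\|_1/\delta=0$. As $z$ is
traceless, $\lim_\omega\|z\|_1/\delta=0$. The support of $\rho^1$ has trace at
most $4\|z\|_1/\delta$. Hence $\rho$ tends to $0$ in measure along $\omega$, and
$\sigma_t=\sigma$ for every $t$. Now (\ref{alt}) gives
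$\lim_\omega\|\rho_+\|_1=0$ as well. This contradicts (\ref{shape}), which implies
that $\|\rho\|_1\ge1-40\kappa$.
\end{proof}
\end{prop}

\section{Main results}\label{main}

\begin{proof}[Proof of Theorem \ref{B}]
Let $K$, $\delta_0$ and $k_0$ be given by Proposition \ref{half}. Since
$w(x_k)=0$, the Hermitian matrix $-i\log x_k(R)$ is traceless. Its norm
$\delta_k$ is at most $\frac\pi2\df(x_k)$. Let $k\ge k_0$ be so large that
$\delta_k\le\delta_0$ and $4K\sqrt{\delta_k}\le\delta_0$, and apply Proposition
\ref{half} repeatedly, starting from $x_k$. The sum of the distances moved is at
most
$$
K\sum_{j=0}^\infty\sqrt{2^{-j}\delta_k}\le4K\sqrt{\delta_k},
$$
so the hypotheses hold at every step. The resulting sequence converges to a
representation of $\Gamma$ within $4K\sqrt{\delta_k}$ of $x_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that one of the two assertions fails for some $\epsilon>0$. Choose
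counterexamples $x_k$ of dimensions $n_k$ with $\df(x_k)\to0$. If a subsequence
had constant dimension, it would accumulate at a representation of $\Gamma$.
Hence $n_k\to\infty$.

We first remove the winding number. For a positive integer $l$, the winding
numbers of the approximate representations with defect less than $1/l$ form a
subgroup of $(p_1\cdots p_m)^{-1}\Z$. Let $e_l$ be such an approximate
representation whose winding number generates this subgroup. Choose
$l(k)\to\infty$ so slowly that $\df(x_k)<1/l(k)$ and
$\df(x_k)\dim e_{l(k)}\to0$. Since $|w(x_k)|\le n_k\df(x_k)$, there is a direct
sum $y_k'$ of at most $p_1\cdots p_m\,n_k\df(x_k)$ copies of $e_{l(k)}$ or of its
complex conjugate such that $w(x_k\oplus y_k')=0$. Then $\dim y_k'=o(n_k)$ and
$\df(x_k\oplus y_k')\to0$. If $w(x_k)=0$, take $y_k'=0$.

By residual finiteness there are finite quotients $\Gamma_k$ of $\Gamma$, of order
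$o(n_k)$, whose normalized regular characters converge to $\tau_\Gamma$. Let
$y_k''$ be a multiple of the regular representation of $\Gamma_k$ such that
$\dim y_k''/n_k\to\epsilon/2$. Along a subsequence, the normalized characters of
$x_k\oplus y_k'\oplus y_k''$ converge to a trace with a regular part. By Theorem
\ref{B}, the choice $y=y_k'\oplus y_k''$ works for large $k$ in this subsequence.
This is a contradiction.
\end{proof}

\section{An obstruction in genus zero}\label{obstr}

It remains to prove Theorem \ref{C}. For a Hermitian matrix $B$ let $\low_n(B)$ be
the sum of its $n$ smallest eigenvalues. The following lemma is one of the
inequalities for products of unitary matrices that are described in full in
\cite{AW} and \cite{B}.

\begin{lemma}\label{horn}
Let $B_1,B_2,B_3\in M_{2n}$ be Hermitian, with $\sum_j\Tr B_j=6\pi n$ and
$e^{iB_1}e^{iB_2}e^{iB_3}=1$. Then $\sum_j\low_n(B_j)\le2\pi n$.

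\begin{proof}
The ordered logarithm $z$ of $1$ with trace $6\pi n$ has eigenvalues $2\pi$ and
$4\pi$, each $n$ times. So $\low_n(z)=2\pi n$. By Proposition \ref{maj} there is a
Hermitian $z'$ with $z'\prec B_1+B_2$ and $z\prec z'+B_3$. The function $\low_n$
is concave, positively homogeneous and invariant under unitary conjugation. Hence
$\low_n(z)\ge\low_n(z')+\low_n(B_3)\ge\sum_j\low_n(B_j)$.
\end{proof}
\end{lemma}

To violate this inequality we quantize a $2$-sphere of representations. The
almost commuting spin matrices used for this are well known, see e.g.\ \cite{Ch}.

\begin{lemma}\label{fuzzy}
There is an integer $p_0$ such that for $p_1,p_2,p_3\ge p_0$ there are Hermitian
matrices $A_{1,k},A_{2,k},A_{3,k}\in M_{3k}$, $k\ge2$, with the following
properties:
\begin{itemize}
\item[(i)] the spectrum of $A_{j,k}$ is contained in
$(0,\pi)\cap\frac{2\pi}{p_j}\Z$;
\item[(ii)] $\|e^{iA_{1,k}}e^{iA_{2,k}}e^{iA_{3,k}}-1\|\to0$ as $k\to\infty$;
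\item[(iii)] $\sum_j\Tr A_{j,k}>6\pi k$.
\end{itemize}

\begin{proof}
Let $\zeta=e^{2\pi i/3}$, and let $P\in M_3$ be the projection onto the line
through $(1,1,1)$. For a small $\epsilon>0$ put
$$
u_1=\zeta\exp\bigl(i\epsilon\operatorname{diag}(1,0,-1)\bigr),\qquad
u_3=\zeta\exp\bigl(i\epsilon(1-3P)\bigr),\qquad u_2=u_1^{-1}u_3^{-1}.
$$
These matrices lie in $SU(3)$, are close to $\zeta$, and satisfy $u_1u_2u_3=1$.
The arguments of the eigenvalues of each lie in $(0,\pi)$ and have sum $2\pi$.
Only scalars commute with both $u_1$ and $u_3$, and hence with both $u_1$ and
$u_2$. The derivative at $(1,1)$ of the map
$$
SU(3)^2\to SU(3),\qquad(U_1,U_2)\mapsto U_1u_1U_1^*\,U_2u_2U_2^*\,u_3
$$
is $(X_1,X_2)\mapsto(1-\Ad u_1)X_1+\Ad u_1(1-\Ad u_2)X_2$. An element of
$\mathfrak{su}(3)$ that is orthogonal to its range commutes with $u_1$ and $u_2$,
so the derivative is surjective. By the implicit function theorem there are a
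neighbourhood $\mathcal O$ of $(u_1,u_2,u_3)$ in $SU(3)^3$ and continuous maps
$U_1,U_2:\mathcal O\to SU(3)$ such that
\begin{equation}\label{ift}
U_1u_1'U_1^*\,U_2u_2'U_2^*\,u_3'=1,\qquad(u_1',u_2',u_3')\in\mathcal O.
\end{equation}

Identify the range of $1-P$ with $\C^2$. Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the
Pauli matrices on it, and let $q(\xi)=\frac12(1-P+\sum_a\xi_a\Sigma_a)$ for
$\xi\in S^2$. Suppose that $p_1,p_2,p_3$ are large. By rounding eigenvalues we
find Hermitian matrices $D_1$, $D_2$ and
$$
D_3(\xi)=\theta_0P+\theta_1q(\xi)+\theta_2(1-P-q(\xi)),\qquad\theta_1>\theta_2,
$$
such that $D_j$ has trace $2\pi$ and spectrum in
$(0,\pi)\cap\frac{2\pi}{p_j}\Z$, and such that
$(e^{iD_1},e^{iD_2},e^{iD_3(\xi)})\in\mathcal O$ for every $\xi$. Then
(\ref{ift}) becomes an identity in $M_3(C(S^2))$.

Let $S_1,S_2,S_3$ be the spin matrices of the $k$-dimensional irreducible
representation of $SU(2)$. The matrices $2S_a/k$ commute asymptotically, and the
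sum of their squares tends to $1$. They therefore define a unital *-homomorphism
$C(S^2)\to\prod_kM_k/\bigoplus_kM_k$. On $\C^2\otimes\C^k$ the matrix
$\sum_a\Sigma_a\otimes2S_a/k$ has the eigenvalue $(k-1)/k$ with multiplicity
$k+1$, and the eigenvalue $-(k+1)/k$ with multiplicity $k-1$. Hence the image of
$q$ lifts to projections $q_k\le(1-P)\otimes1$ of rank $k+1$. Lift the images of
$U_1$ and $U_2$ to unitaries $U_{1,k},U_{2,k}\in M_3\otimes M_k$, and put
\begin{gather*}
A_{j,k}=U_{j,k}(D_j\otimes1)U_{j,k}^*,\qquad j=1,2,\\
A_{3,k}=\theta_0P\otimes1+\theta_1q_k+\theta_2\bigl((1-P)\otimes1-q_k\bigr).
\end{gather*}
Then (i) is clear, (ii) follows from (\ref{ift}), and
$\sum_j\Tr A_{j,k}=6\pi k+\theta_1-\theta_2$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{C}]
To simplify the notation assume that $p_1,p_2,p_3\ge p_0$; the argument is the
same for any three indices. Put $n=3k$. Define $y_k(c_j)=e^{iA_{j,k}}$ for
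$j\le3$ and $y_k(c_j)=1$ for $j>3$, and let $x_k=y_k\oplus\bar y_k$. Then
$\df(x_k)\to0$ and $w(x_k)=0$.

We claim that there is no representation $\pi$ of $\Gamma$ such that $\pi(c_j)$ is
conjugate to $x_k(c_j)$ for every $j$. If there were, then $\pi(c_j)=1$ for $j>3$.
For $j\le3$ we could write $\pi(c_j)=e^{iB_j}$, with $B_j$ conjugate to
$A_{j,k}\oplus(2\pi-A_{j,k})$. Then $\sum_j\Tr B_j=6\pi n$. As the spectrum of
$A_{j,k}$ lies in $(0,\pi)$,
$$
\sum_j\low_n(B_j)=\sum_j\Tr A_{j,k}>2\pi n.
$$
This contradicts Lemma \ref{horn} and proves the claim.

Two unitary matrices of order dividing $p$ at distance less than $2/p$ are
conjugate, because their spectral projections are at distance less than $1$. Hence
$\dist(x_k,\pi)\ge2/\max_jp_j$ for every representation $\pi$ of dimension $2n$.
This proves (i).

The $y_k$ define a homomorphism $y$ from $\Gamma$ to the unitary group of
$\mathcal Q=\prod_kM_{3k}/\bigoplus_kM_{3k}$. Induce it to a homomorphism
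$\widehat y:\widehat\Gamma\to U(M_2(\mathcal Q))$. Then
$\widehat y(c_j)=y(c_j)\oplus y(s_1c_js_1)$. Since $s_jc_js_j=c_j^{-1}$ and
$s_1s_j\in\Gamma$, this is conjugate to $y(c_j)\oplus y(c_j)^{-1}$. If
$\widehat\Gamma$ were stable, $\widehat y$ would lift to representations $\pi_k$
of dimension $6k$. Unitaries in $M_2(\mathcal Q)$ lift to unitaries, so for large
$k$ each $\pi_k(c_j)$ would be conjugate to $y_k(c_j)\oplus y_k(c_j)^{-1}$, and
hence to $x_k(c_j)$. This contradicts the claim and proves (ii).
\end{proof}

We close by comparing this obstruction with the earlier ones. The winding number
is additive, and so it survives the addition of any representation. By Theorem
\ref{A}, the examples $x_k$ can be corrected after a representation of arbitrarily
small relative dimension has been added. No locally constant additive invariant
that vanishes on representations can therefore detect them. What they violate is
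an inequality between partial sums of ordered logarithms.

\end{document}
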